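\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hh}{\mathsf h}
\newcommand{\dist}{\operatorname{dist}}

\title{Quasi-optimality of Galerkin space-time finite elements\\
for parabolic optimal control problems\\ on staggered simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Galerkin discretization of parabolic optimal control
problems with energy regularization by continuous elements of degree $k$ on
simplicial space-time meshes. Its stability has been known only in a
mesh-dependent norm. We prove that the unmodified scheme is uniformly inf-sup
stable and quasi-optimal in mesh-independent norms of $H^{1,1/2}$ type,
provided that the vertices are staggered in time and a grading condition
holds. No stabilization, Hilbert transformation, or enriched test space is
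needed. Every shape regular mesh can be staggered by a small displacement of
its vertices, and the grading condition admits arbitrarily deep refinement
towards points, edges, and moving interfaces. Neither condition can be
dropped. As a consequence, we determine the exact worst-case convergence
orders. In $L^2(Q)$, the order for solutions in $H^{k+1}(Q)$ is
$k+k/(2k+1)$, which is $4/3$ for linear elements. Order $k+1$ fails on all
quasi-uniform staggered meshes, even for a fixed smooth target.
\end{abstract}

\noindent\textbf{MSC:} 35K20, 49J20, 65M12, 65M15, 65M60

\section{Introduction}
We study continuous finite element methods on simplicial space-time meshes
for a distributed control problem. Given a target $u_d\in L^2(Q)$ and a
parameter $\varrho\in(0,1]$, the task is to minimize
\begin{equation}\label{cost}
\mathcal J(u,z):=\frac12\|u-u_d\|_{L^2(Q)}^2
+\frac\varrho2\|z\|^2_{L^2(0,T;H^{-1}(\Omega))},
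\end{equation}
where the state $u$ and the control $z$ are linked by
\begin{equation}\label{state}
\partial_tu-\Delta_xu=z\ \text{ in }Q,\qquad u=0\ \text{ on }\Sigma\cup\Sigma_0 .
\end{equation}
Here $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded Lipschitz polytope,
$Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$, and
$\Sigma_0=\Omega\times\{0\}$.

Langer, Steinbach, Tr\"oltzsch, and Yang \cite{LSTY} eliminate the control
and discretize the resulting system for $u$ and the adjoint state $p$, using
the same Lagrange elements for all trial and test functions. Building on
Steinbach's analysis \cite{St} of the state equation, they prove a discrete
inf-sup condition and first-order convergence for $u,p\in H^2(Q)$; see
\cite{LSY} for the coupling of $\varrho$ with the mesh size. Their norm
depends on the mesh, because it sees $\partial_tu$ only through discrete test
functions. It therefore leaves open whether the discrete solution is
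comparable to the best approximation in a fixed norm. The difficulty is real:
Stevenson and Westerdiep \cite{SW} showed on tensor-product meshes that the
scheme of \cite{St} is not quasi-optimal in
$L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$. See \cite{LRS} for a
recent account.

The known remedies change the method. One can minimize the residual over a
suitable test space on tensor-product meshes \cite{An,SW}, or add the flux as
an unknown \cite{FK}. In the spaces $H^{1,1/2}(Q)$, see \cite{BB,SS}, one can
apply a nonlocal Hilbert transformation to the test functions \cite{SZ}. The
closest result is that of Diening, Stevenson, and Storn \cite{DSS}. They
obtain quasi-optimality in $H^{1,1/2}$ type norms under local refinement, for
a minimal residual method with an enriched test space on parabolically scaled
prisms. For the original scheme, $L^2(Q)$ estimates of order $k+1$ are derived
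in \cite{TNP} under the assumption that certain dual solutions are uniformly
bounded in $H^2(Q)$.

We show that the original scheme needs no remedy if the mesh is unstructured
in a precise sense. We call a mesh \emph{staggered} if the time level of each
interior vertex cuts through an element at this vertex. On staggered meshes
that satisfy a grading condition, we prove
\[
\|u-u_h\|_U+\varrho^{-1/2}\|p-p_h\|_W\le
c\,\varrho^{-1/2}\inf_{u_I,\,p_I}
\Big[\|u-u_I\|_U+\varrho^{-1/2}\|p-p_I\|_W\Big],
\]
where $u_I,p_I$ range over the finite element spaces. Here
$W=H^{1,1/2}(Q)$ with zero lateral values, and $\|\cdot\|_U$ is the norm in
which the heat operator is an isomorphism into $W^*$. The two norms differ
only through the behavior at $t=0$ and $t=T$. To our knowledge, this is the
first result of this kind for the unmodified scheme. It gives convergence
rates for every $u_d\in L^2(Q)$, and $L^2(Q)$ estimates without any regularity
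assumption on a dual problem. All these rates are sharp.

The mechanism is a form of locking \cite{BS}. That irregular meshes mix
spatial and temporal derivatives is known as an obstacle to interpolation
\cite{StSt}. We use it as a source of stability. On a staggered mesh, a finite
element function cannot bend in time without creating a spatial gradient. At
temporal frequency $\omega$, the squared gradient is at least of the order
$h^{2k}\omega^{2k+2}$ times the squared amplitude. This dominates the weight
$\omega$ of the $H^{1/2}$ norm for $\omega\ge h^{-2k/(2k+1)}$. Below the same
threshold, the mesh can represent the test functions of the continuous inf-sup
condition. Thus every frequency is controlled in one of two ways.

Section~\ref{sec:pre} introduces the norms, and Section~\ref{sec:opt} recalls
the optimality system. Stability and error estimates are proved in
Section~\ref{sec:disc}. The examples in Section~\ref{sec:low} show that the
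rates cannot be improved and that the mesh conditions cannot be omitted.
Section~\ref{sec:con} contains conclusions.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|_D$ for the $L^2(D)$ norm and $\|\cdot\|=\|\cdot\|_Q$. The
inner product of $L^2(Q)$ and its extensions are denoted by $(\cdot,\cdot)$,
and $\nabla=(\nabla_x,\partial_t)$. The degree $k\ge1$ is fixed, and
\[
\gamma:=\frac{k}{2k+1}.
\]
Constants in $\lesssim$ and $\simeq$ may depend on $Q$, $k$, the shape
regularity, and the numbers $\delta,\kappa$ in the mesh conditions (M1), (M2)
below. They are independent of $\varrho$ unless stated otherwise. Let
\[
Y:=L^2(0,T;H^1_0(\Omega)),\quad
\widehat X:=\{u\in Y:\partial_tu\in Y^*\},\quad
X:=\{u\in\widehat X:u(0)=0\},
\]
with $\|v\|_Y=\|\nabla_xv\|$ and
$\|u\|_X^2=\|u\|_Y^2+\|\partial_tu\|_{Y^*}^2$. We use the forms
\[
a(p,v):=(\nabla_xp,\nabla_xv),\qquad b(u,v):=(\partial_tu,v)+a(u,v)
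\]
and the associated isomorphisms $A:Y\to Y^*$ and $B:X\to Y^*$. Recall that
$\widehat X$ embeds into $C([0,T];L^2(\Omega))$ and permits integration by
parts in time \cite{LM}. Let $R$ be the space of all $w\in Y$ with
$\|w\|_R:=\|\partial_tw\|+\|\Delta_xw\|<\infty$. Maximal regularity states that
$\|u\|_R\lesssim\|Bu\|$ if $u\in X$ and $Bu\in L^2(Q)$, and likewise for the
backward problem.

Our analysis takes place in the space $W:=Y\cap H^{1/2}(0,T;L^2(\Omega))$,
with the norms
\[
\|v\|_W^2:=\|v\|_Y^2+\|v\|^2_{H^{1/2}(0,T;L^2(\Omega))},\qquad
\|u\|_U^2:=\|u\|_Y^2+\|\partial_tu\|_{W^*}^2\quad(u\in\widehat X).
\]
Clearly, $|b(u,v)|\lesssim\|u\|_U\|v\|_W$ and
$\|u\|_U\le\|u\|_X\lesssim\|\nabla u\|$.

As a tool for the proofs, we fix an orthonormal wavelet basis
$\{\psi_\lambda\}$ of $L^2(0,T)$ of sufficiently high order \cite{CDV,Co}. It
has the following properties. The function $\psi_\lambda\in C^{k+1}[0,T]$ is
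supported in a closed interval $I_\lambda\subset[0,T]$. On level $j$, we have
$r_\lambda^2:=|I_\lambda|\simeq2^{-j}$, and the intervals have bounded
overlap. Except for finitely many scaling functions, $\psi_\lambda$ is
orthogonal to the polynomials of degree $k$. Moreover,
$|\psi_\lambda^{(m)}|\lesssim r_\lambda^{-2m-1}$ for $m\le k+1$, and
\begin{equation}\label{wav}
\|v\|^2_{H^s(0,T;\mathcal H)}\simeq\sum_\lambda r_\lambda^{-4s}
\|v_\lambda\|_{\mathcal H}^2,\qquad v_\lambda:=\int_0^Tv\psi_\lambda\,dt,
\end{equation}
for $0\le s\le1$ and every separable Hilbert space $\mathcal H$. In
particular,
\[
\|v\|_W^2\simeq\sum_\lambda\|v_\lambda\|_\lambda^2,\qquad
\|f\|_\lambda^2:=\|\nabla_xf\|_\Omega^2+r_\lambda^{-2}\|f\|_\Omega^2 .
\]
Let the finite set $\Lambda_0$ consist of the indices of the scaling functions
and all $\lambda$ with $r_\lambda>\kappa$. Let $\Lambda_1$ contain the
remaining indices. For $\lambda\in\Lambda_1$, put
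\[
\theta_\lambda(t):=r_\lambda^{-2}\int_0^t\psi_\lambda\,ds .
\]
This function is supported in $I_\lambda$, vanishes at $0$ and $T$, is
orthogonal to the polynomials of degree $k-1$, and obeys the same derivative
bounds as $\psi_\lambda$.

Let $\{\eta_\lambda\}_{\lambda\in\Lambda_1}$ be either of the families
$\{\psi_\lambda\}$ and $\{\theta_\lambda\}$. Then
\begin{equation}\label{syn}
\Big\|\sum f_\lambda\eta_\lambda\Big\|^2_{H^s(0,T;\mathcal H)}
\lesssim\sum r_\lambda^{-4s}\|f_\lambda\|_{\mathcal H}^2,\qquad 0\le s\le1 .
\end{equation}
For $\psi_\lambda$, this is \eqref{wav}. For $\theta_\lambda$ and $s=0$, use
duality, the identity $\int_0^T\theta_\lambda g\,dt=r_\lambda^{-2}G_\lambda$
with $G(t)=\int_t^Tg\,ds$, and \eqref{wav} for $G$ with $s=1$. The case $s=1$
follows from $\theta_\lambda'=r_\lambda^{-2}\psi_\lambda$, and the other cases
by interpolation. The formula for $\theta_\lambda'$ also bounds the time
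derivative in $W^*$, so that
\begin{equation}\label{synW}
\Big\|\sum f_\lambda\eta_\lambda\Big\|_W^2
+\Big\|\sum f_\lambda\theta_\lambda\Big\|_U^2
\lesssim\sum\|f_\lambda\|_\lambda^2 .
\end{equation}

\begin{lemma}\label{lem:U}
We have $\|u\|_W\lesssim\|u\|_U$ for $u\in\widehat X$, and
\[
\|u(T)\|_\Omega\lesssim\|u\|_U\simeq\|Bu\|_{W^*}\qquad\text{for }u\in X .
\]
\end{lemma}
\begin{proof}
For a finite set $F\subset\Lambda_1$, let $q=\sum_Fu_\lambda\theta_\lambda$
and $N^2=\sum_F\|u_\lambda\|_\lambda^2$. By \eqref{synW},
\[
N^2\le\|u\|_Y^2+(u,\partial_tq)=\|u\|_Y^2-(\partial_tu,q)
\lesssim\|u\|_U^2+\|u\|_UN .
\]
The indices in $\Lambda_0$ are covered by Friedrichs' inequality. This proves
the first claim. For $u\in X$, we obtain
\[
\tfrac12\|u(T)\|_\Omega^2+\|u\|_Y^2=b(u,u)\lesssim\|Bu\|_{W^*}\|u\|_U ,
\]
and it remains to note that
$\|\partial_tu\|_{W^*}\le\|Bu\|_{W^*}+\|u\|_Y$.
\end{proof}

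\noindent
Conversely, interpolation gives
$\|u\|_U\lesssim\|u\|_Y+\|u\|_{H^{1/2}_{00}(0,T;L^2(\Omega))}$ for
$u\in H^1_0(Q)$. Hence the two norms are equivalent for functions supported in
a fixed compact subinterval of $(0,T)$.

\section{The first-order optimality system}\label{sec:opt}
By \cite[Section~3]{LSTY}, the optimal control for
\eqref{cost}--\eqref{state} is $z=-\varrho^{-1}Ap$, where
$(u,p)\in X\times Y$ solves
\begin{equation}\label{os}
\mathcal B(u,p;v,q)=(u_d,q)\qquad\forall(v,q)\in Y\times X
\end{equation}
with
\[
\mathcal B(u,p;v,q):=\varrho^{-1}a(p,v)+b(u,v)-b(q,p)+(u,q).
\]
This form has the symmetry
\begin{equation}\label{sym}
\mathcal B(u,p;v,q)=\mathcal B(q,-v;-p,u).
\end{equation}

\begin{lemma}\label{lem:reg}
For $f,g\in L^2(Q)$, there is a unique $(u,p)\in X\times Y$ with
$\mathcal B(u,p;v,q)=(f,v)+(g,q)$ for all $(v,q)\in Y\times X$. It satisfies
\[
\|u\|_R+\|p\|_R\le c(\varrho)\,(\|f\|+\|g\|).
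\]
\end{lemma}
\begin{proof}
As in \cite[Theorem~1]{LSTY}, eliminating $p$ leaves the $X$-elliptic operator
$I+\varrho B^*A^{-1}B$. This gives unique solvability and a bound in
$X\times Y$. The function $p$ solves the backward heat equation with source
$u-g\in L^2(Q)$, so that $p\in R$. Then
$Bu=f+\varrho^{-1}\Delta_xp\in L^2(Q)$, and $u\in R$.
\end{proof}

\noindent
In particular, the adjoint state belongs to $W$. For later use, let $\phi$ be
smooth and vanish at $t=0$, near $\Sigma$, and near $t=T$. Then
\begin{equation}\label{ex}
u=\Delta_x\phi,\qquad p=\varrho\,(\partial_t\phi-\Delta_x\phi)
\end{equation}
solve \eqref{os} for the target $u_d=u+\partial_tp+\Delta_xp$.

\section{Discretization}\label{sec:disc}
Let $\mathcal T_h$ be a conforming, shape regular decomposition of
$\overline Q$ into closed simplices $K$ of diameter $h_K$. Put
$h=\max_Kh_K$ and $\hh(x,t)=\max\{h_K:(x,t)\in K\}$. For a vertex
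$\nu=(x_\nu,t_\nu)$, let $h_\nu=\hh(\nu)$. The unions of the elements that
meet $\nu$ and $K$ are $\omega_\nu$ and $\omega_K$. With the continuous
piecewise polynomials $S_h^k$ of total degree $k$, we define
\[
Y_h:=S_h^k\cap Y,\qquad X_h:=S_h^k\cap X,\qquad X_h^0:=S_h^k\cap H^1_0(Q).
\]
The scheme of \cite{LSTY}, stated there for $k=1$, determines
$(u_h,p_h)\in X_h\times Y_h$ from
\begin{equation}\label{osh}
\mathcal B(u_h,p_h;v_h,q_h)=(u_d,q_h)\qquad
\forall(v_h,q_h)\in Y_h\times X_h .
\end{equation}
It is uniquely solvable because
$\mathcal B(u_h,p_h;p_h,u_h)=\varrho^{-1}\|p_h\|_Y^2+\|u_h\|^2$.

\subsection{Conditions on the mesh}
Let $\delta,\kappa\in(0,1)$, and let $D(x,r)$ denote a ball in $\mathbb R^d$.
\begin{itemize}
\item[(M1)] \emph{Staggering.} Every vertex $\nu$ in the interior of $Q$
belongs to an element $K$ that has one vertex with $t\ge t_\nu+\delta h_K$ and
one with $t\le t_\nu-\delta h_K$.
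\item[(M2)] \emph{Grading.} If $(x,t)\in\overline Q$, $0<r\le\kappa$, and
$r^{2+1/k}\le\kappa\,\hh(x,t)$, then there is a ball
$D\subset\Omega\cap D(x,r/\kappa)$ of radius $\kappa r$ such that
\[
\hh\ge\kappa\,r^{2+1/k}\quad\text{on the column}\quad
D\times\big([t-r^2,t+r^2]\cap[0,T]\big).
\]
\end{itemize}
The first condition excludes flat layers of facets. It can always be enforced.

\begin{lemma}\label{lem:move}
Let $\varepsilon>0$ be sufficiently small, depending on the shape regularity.
Then the interior vertices $\nu$ can be shifted in time by at most
$\varepsilon h_\nu$ such that the new mesh is shape regular, has the same
connectivity, and satisfies {\rm(M1)} with $\delta\simeq\varepsilon$.
Condition {\rm(M2)} is preserved up to a change of $\kappa$.
\end{lemma}
\begin{proof}
Visit the interior vertices in any order. Each has at most $m\lesssim1$
neighbors. Hence we can shift $t_\nu$ by at most $\varepsilon h_\nu$ so that
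it differs by at least $\varepsilon h_\nu/(2m)$ from the time of every
neighbor that lies on $\partial Q$ or has been visited. The piecewise linear
displacement vanishes on $\partial Q$ and has a gradient of order
$\varepsilon$. It therefore yields a shape regular mesh of $Q$ with an
equivalent function $\hh$.

Every edge at an interior vertex $\nu$ now has a temporal extent
$\gtrsim\varepsilon h_\nu$. The boundary of $\omega_\nu$ is connected and has
vertices above and below $t_\nu$. One of its edges thus crosses the level
$t_\nu$. An element containing this edge and $\nu$ is as required in (M1).
\end{proof}

\noindent
Condition (M2) holds on quasi-uniform meshes. More generally, let
$\hh\simeq F(\dist(\cdot,\Gamma))$, where $F>0$ is nondecreasing and
$F(2s)\lesssim F(s)$. Suppose that, for all $(x,t)$ and small $r$, there is a
ball $D(y,cr)\subset\Omega\cap D(x,r)$ with $\dist((y,t),\Gamma)\ge cr$. Since
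$r^2\ll r$, the distance to $\Gamma$ is $\gtrsim\dist((x,t),\Gamma)$ on the
whole column over $D(y,cr/2)$, and (M2) follows. This covers finite unions of
points, edges, and Lipschitz interfaces moving with bounded speed. The ratio
of the largest to the smallest element plays no role.

A sphere $\Gamma\subset Q$, such as the jump set of the target in
\cite[Section~5.2]{LSTY}, is admissible too, although its speed is unbounded
at the poles. Here the distance is equivalent to $|P|$, where
$P=|x-x_0|^2+(t-t_0)^2-r_0^2$. Moving $x$ radially by $Lr$ changes $P$ by
$m=2Lr|x-x_0|+L^2r^2$, while $P$ varies by $O(m/L)$ on the column of radius
$r$ at either point. For large $L$, we thus have $|P|\ge|P(x,t)|/2$ on one of
these two columns.

\subsection{Finite element functions and smoothness in time}
The next two lemmas show that, up to perturbations that are bounded in
$H^1(Q)$, the space $Y_h$ behaves like a space of functions with the norm
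$\|w\|_Y+\|\hh^k\partial_t^{k+1}w\|$.

\begin{lemma}\label{lem:rigid}
Assume {\rm(M1)}. For every $w_h\in Y_h$, there is
$\widetilde w\in C^\infty(\overline Q)\cap Y$ such that, for all
$K\in\mathcal T_h$,
\[
h_K^{-1}\|w_h-\widetilde w\|_K+\|\nabla(w_h-\widetilde w)\|_K
+h_K^k\|\partial_t^{k+1}\widetilde w\|_K\lesssim\|\nabla_xw_h\|_{\omega_K}.
\]
\end{lemma}
\begin{proof}
We first find, for each vertex $\nu$, a polynomial $\pi_\nu=\pi_\nu(t)$ of
degree $k$, with $\pi_\nu=0$ for $\nu\in\overline\Sigma$, such that
\begin{equation}\label{star}
\|w_h-\pi_\nu\|_{\omega_\nu}\lesssim h_\nu E,\qquad
E:=\|\nabla_xw_h\|_{\omega_\nu}.
\end{equation}
By scaling, let $h_\nu=1$. There is $c_0\simeq1$ such that
$Z=D(x_\nu,c_0)\times(t_\nu-c_0,t_\nu+c_0)$ satisfies
$Z\cap Q\subset\omega_\nu$, and $D(x_\nu,c_0)\subset\Omega$ if
$\nu\notin\overline\Sigma$.

If $\nu\in\overline\Sigma$, Friedrichs' inequality on the time slices gives
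$\|w_h\|_{Z\cap Q}\lesssim E$. For $K\ni\nu$, the set $K\cap Z$ contains a ball
of radius $\simeq1$. Since $w_h$ is a polynomial on $K$, \eqref{star} follows.

Otherwise, let $g(t)$ be the mean of $w_h(\cdot,t)$ over $D(x_\nu,c_0)$.
Poincar\'e's inequality gives $\|w_h-g\|_{Z\cap Q}\lesssim E$. For $K\ni\nu$,
let $\pi_K(t)$ be the polynomial $w_h|_K$ evaluated at $(x_\nu,t)$. Equivalence
of norms on polynomials yields $\|w_h-\pi_K\|_K\lesssim E$, and hence
$\|g-\pi_K\|_{K\cap Z}\lesssim E$.

Call $K$ rising if it has a vertex with $t\ge t_\nu+\delta h_K$, and falling
if it has one with $t\le t_\nu-\delta h_K$. After decreasing $\delta$, every
$K\ni\nu$ is of at least one type. A rising element contains a ball of radius
$\simeq1$ whose center lies at a height $\simeq1$ above $t_\nu$. Shrinking this
ball towards $\nu$, we find a cylinder $D_K\times J\subset K\cap Z$ with
$|D_K|\simeq|J|\simeq1$, where the interval $J$ is the same for all rising
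elements. Thus $\|g-\pi_K\|_J\lesssim E$. For any two rising elements, the
polynomial $\pi_K-\pi_{K'}$ is therefore of order $E$ on $J$, and hence on
$\omega_\nu$. The same holds for any two falling elements. If
$t_\nu\in\{0,T\}$, only one type occurs. If not, (M1) provides an element of
both types. So \eqref{star} holds with any $\pi_K$ as $\pi_\nu$.

Now take a smooth partition of unity $\{\varphi_\nu\}$ on $\overline Q$ such
that $\varphi_\nu$ vanishes wherever the hat function of $\nu$ does, and
$|\nabla^m\varphi_\nu|\lesssim h_\nu^{-m}$ for $m\le k+1$. To construct it,
mollify the indicator of a small neighborhood of the set where the hat
function is at least $1/(d+2)$, and normalize. The function
$\widetilde w=\sum_\nu\varphi_\nu\pi_\nu$ vanishes on $\Sigma$. If $\mu$ is a
vertex of $K$, then
$\widetilde w-\pi_\mu=\sum_{\nu\in K}\varphi_\nu(\pi_\nu-\pi_\mu)$ on $K$. By
\eqref{star} and inverse inequalities,
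\[
h_K^{m-1}\|\nabla^m(\widetilde w-\pi_\mu)\|_K
+h_K^{m-1}\|\nabla^m(w_h-\pi_\mu)\|_K\lesssim\|\nabla_xw_h\|_{\omega_K},
\qquad m\le k+1 .
\]
Since $\partial_t^{k+1}\pi_\mu=0$, the assertion follows.
\end{proof}

\noindent
For the opposite direction, we recall the localization of the best
approximation \cite{Ve,EG}. Let $w\in H^1(Q)$ vanish on $\Sigma$, on
$\Sigma\cup\Sigma_0$, or on $\partial Q$. Averaging the nodal values of its
elementwise best approximations, and setting those on this part of the
boundary to zero, gives $J_hw$ in $Y_h$, $X_h$, or $X_h^0$, respectively, with
\begin{equation}\label{loc}
h_K^{-1}\|w-J_hw\|_K+\|\nabla(w-J_hw)\|_K\lesssim
\sum_{K'\subset\omega_K}\inf_{\pi\in P_k}\|\nabla(w-\pi)\|_{K'} .
\end{equation}
Here $P_k$ is the space of polynomials in $(x,t)$ of total degree $k$.

\begin{lemma}\label{lem:int}
If $w\in H^1(K)$ and $\partial_t^{k+1}w\in L^2(K)$, then
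\[
\inf_{\pi\in P_k}\|\nabla(w-\pi)\|_K\lesssim
\inf_{c\in\mathbb R^d}\|\nabla_xw-c\|_K+h_K^k\|\partial_t^{k+1}w\|_K .
\]
\end{lemma}
\begin{proof}
Subtracting $c\cdot x$ and scaling, we may take $c=0$ and $h_K=1$. Ne\v cas'
inequality \cite{Ne} states that
$\|f\|_{H^m}\lesssim\|f\|_{H^{m-1}}+\|\nabla f\|_{H^{m-1}}$ on a Lipschitz
domain, for all integers $m$. Applying it $k+1$ times and using the compact
embedding of $H^1$ into $L^2$, we obtain
\[
\inf_{\pi\in P_k}\|w-\pi\|_{H^1(K)}\lesssim
\sum_{|\alpha|=k+1}\|\partial^\alpha w\|_{H^{-k}(K)} .
\]
The constant is uniform, as an affine map to a reference simplex shows. If
$\alpha$ contains a spatial derivative, the corresponding term is at most
$\|\nabla_xw\|_K$. The only other term is that with $\partial_t^{k+1}w$.
\end{proof}

\subsection{The discrete inf-sup condition}
For $\lambda\in\Lambda_1$, let $\ell_\lambda=r_\lambda^{2+1/k}$. We distinguish
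the points above which the mesh is fine, or coarse, relative to
$\ell_\lambda$:
\[
F_\lambda:=\{x\in\Omega:\kappa\,\hh(x,\cdot)<\ell_\lambda\text{ on }I_\lambda\},
\qquad
C_\lambda:=\{x\in\Omega:\hh(x,\cdot)\ge\kappa\,\ell_\lambda\text{ on }I_\lambda\}.
\]
These sets need not cover $\Omega$. By (M2), the remainder can be moved
horizontally into $C_\lambda$.

\begin{lemma}\label{lem:split}
Assume {\rm(M2)}, and let $\lambda\in\Lambda_1$. Every $f\in H^1_0(\Omega)$ is
a sum $f^1+f^2+f^3$ of functions in $H^1_0(\Omega)$ such that $f^1=0$ outside
$F_\lambda$, $f^2=0$ outside $C_\lambda$, and
\[
\|f^1\|_\lambda+\|f^2\|_\lambda+\|f^3\|_\lambda
+r_\lambda^{-2}\|f^3\|_{H^{-1}(\Omega)}\lesssim\|f\|_\lambda .
\]
\end{lemma}
\begin{proof}
Write $r=r_\lambda$, and extend all functions by zero. Put
\[
\chi=\min\{1,\dist(\cdot,\Omega\setminus F_\lambda)/r\},\qquad
f^1=\chi f,\qquad g=f-f^1,
\]
with $\chi=1$ if $F_\lambda=\Omega$. Then
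$\|f^1\|_\lambda\lesssim\|f\|_\lambda$. Tile $\mathbb R^d$ by cubes $S$ of side
$r$. If $g\ne0$ on $S$, there are a point $x$ within distance $r$ of $S$ and a
time $t\in I_\lambda$ with $\kappa\,\hh(x,t)\ge\ell_\lambda$. Thus (M2) yields
a ball $D_S\subset C_\lambda$ of radius $\kappa r$ at a distance $\lesssim r$
from $S$. Let $\beta_S\in C_0^\infty(D_S)$ be a standard bump with integral
one, and define
\[
f^2=\sum_S\beta_S\int_Sg\,dx,\qquad f^3=g-f^2 .
\]
The balls have bounded overlap, so that
$\|f^2\|_\lambda\lesssim r^{-1}\|g\|_\Omega$. For $v\in H^1_0(\Omega)$,
Poincar\'e's inequality on balls of radius $\simeq r$ containing $S\cup D_S$
gives
\[
\int_\Omega f^3v\,dx=\sum_S\int_Sg\,\Big(v-\int_\Omega v\beta_S\Big)\,dx
\lesssim r\,\|g\|_\Omega\|\nabla_xv\|_\Omega .
\]
Since $\|g\|_\Omega\le r\|f\|_\lambda$, the proof is complete.
\end{proof}

\noindent
The next lemma replaces a Fortin operator. We do not ask that the defect
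$v-v_h$ be orthogonal to $\partial_tY_h$. It suffices to bound it by the
quantities in the energy identity.

\begin{lemma}\label{lem:test}
Assume {\rm(M1)} and {\rm(M2)}. Let $v=\sum f_\lambda\eta_\lambda$ be a finite
sum over $\Lambda_1$ with $f_\lambda\in H^1_0(\Omega)$, and let
$N^2=\sum\|f_\lambda\|_\lambda^2$. Then there is $v_h\in Y_h$ with
$\|v_h\|_W\lesssim N$ and
\[
|(\partial_tw_h,v-v_h)|\lesssim
\Big[\|w_h\|_Y+\|w_h(0)\|_\Omega+\|w_h(T)\|_\Omega\Big]N
\qquad\forall w_h\in Y_h .
\]
If $\eta_\lambda=\theta_\lambda$, then $v_h\in X_h^0$, $\|v_h\|_U\lesssim N$,
and the two traces can be omitted.
\end{lemma}
\begin{proof}
Split each $f_\lambda$ by Lemma~\ref{lem:split}, and put
$v^i=\sum f^i_\lambda\eta_\lambda$.

We first interpolate $v^1$. At a point $(x,t)$,
\[
\hh^k|\partial_t^{k+1}v^1|\lesssim
\sum_{\lambda:\,(x,t)\in F_\lambda\times I_\lambda}
\frac{\hh^k}{r_\lambda^{2k+1}}\;r_\lambda^{-2}|f^1_\lambda(x)| .
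\]
In this sum, $r_\lambda^{2k+1}>(\kappa\hh)^k$, and there are boundedly many
terms on each level. The squares of the first factors thus have a bounded sum.
The Cauchy--Schwarz inequality and $|I_\lambda|=r_\lambda^2$ give
\[
\|\hh^k\partial_t^{k+1}v^1\|^2\lesssim
\sum r_\lambda^{-2}\|f^1_\lambda\|_\Omega^2\lesssim N^2 .
\]
Let $v_h=J_hv^1$, taken in $X_h^0$ if $\eta_\lambda=\theta_\lambda$. By
\eqref{loc} and Lemma~\ref{lem:int}, $\|\nabla(v^1-v_h)\|\lesssim N$. Together
with \eqref{synW} and Lemma~\ref{lem:U}, this proves the bounds for $v_h$.

Next, let $y=v^1-v_h+v^3$, so that $v-v_h=y+v^2$. Applying \eqref{syn} with
$(s,\mathcal H)=(0,H^1_0(\Omega))$ and $(1,H^{-1}(\Omega))$, we get
$\|v^3\|_X\lesssim N$. Hence $\|y\|_X\lesssim N$, and integration by parts
gives
\begin{equation}\label{ibp}
|(\partial_tw_h,y)|\lesssim
\Big[\|w_h\|_Y+\|w_h(0)\|_\Omega+\|w_h(T)\|_\Omega\Big]\|y\|_X .
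\end{equation}
If $\eta_\lambda=\theta_\lambda$, then $y(0)=y(T)=0$, and the traces do not
appear.

It remains to treat $v^2$. With $\widetilde w$ from Lemma~\ref{lem:rigid}, we
have $|(\partial_t(w_h-\widetilde w),v^2)|\lesssim\|w_h\|_YN$. Since
$\eta_\lambda$ is orthogonal to the polynomials of degree $k-1$,
\[
\Big|\int_0^T\partial_t\widetilde w(x,t)\,\eta_\lambda(t)\,dt\Big|
\lesssim r_\lambda^{2k}\|\partial_t^{k+1}\widetilde w(x,\cdot)\|_{I_\lambda}.
\]
Therefore,
\[
|(\partial_t\widetilde w,v^2)|^2\lesssim N^2\sum_\lambda r_\lambda^{4k+2}
\|\partial_t^{k+1}\widetilde w\|^2_{C_\lambda\times I_\lambda}
\lesssim N^2\|\hh^k\partial_t^{k+1}\widetilde w\|^2\lesssim N^2\|w_h\|_Y^2 .
\]
Here we summed a geometric series at each point, using that
$r_\lambda^{4k+2}\le(\hh/\kappa)^{2k}$ on $C_\lambda\times I_\lambda$.
\end{proof}

\begin{theorem}\label{thm:stab}
Assume {\rm(M1)} and {\rm(M2)}. Then, for all $u_h\in X_h$ and $p_h\in Y_h$,
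\begin{align}
\|u_h\|_U&\lesssim\sup_{0\ne v_h\in Y_h}\frac{b(u_h,v_h)}{\|v_h\|_W},
\label{is1}\\
\|p_h\|_W&\lesssim\|p_h\|_Y+\sup_{0\ne q_h\in X_h^0}
\frac{(\partial_tq_h,p_h)}{\|q_h\|_U}.\label{is2}
\end{align}
\end{theorem}
\begin{proof}
Let $S$ be the supremum in \eqref{is1}, and let $v\in W$ have a finite wavelet
expansion. The part of $v$ that belongs to $\Lambda_0$ is bounded in
$\widehat X$ by a multiple of $\|v\|_W$, and is treated by \eqref{ibp}. For the
other part, take $v_h$ from Lemma~\ref{lem:test} and write
$(\partial_tu_h,v_h)=b(u_h,v_h)-a(u_h,v_h)$. By density, we obtain
\[
\|u_h\|_U\lesssim S+\|u_h\|_Y+\|u_h(T)\|_\Omega .
\]
Since $X_h\subset Y_h$, we also have
\[
\|u_h\|_Y^2+\tfrac12\|u_h(T)\|_\Omega^2=b(u_h,u_h)\le S\|u_h\|_W
\lesssim S\|u_h\|_U .
\]
Young's inequality gives \eqref{is1}.

Now let $S$ be the supremum in \eqref{is2}. For a finite set
$F\subset\Lambda_1$, put $q=\sum_F(p_h)_\lambda\theta_\lambda$ and
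$N^2=\sum_F\|(p_h)_\lambda\|_\lambda^2$. With $q_h\in X_h^0$ from
Lemma~\ref{lem:test},
\[
N^2-\|p_h\|_Y^2\le(\partial_tq,p_h)
=(\partial_tq_h,p_h)-(\partial_tp_h,q-q_h)\lesssim(S+\|p_h\|_Y)N .
\]
Thus $N\lesssim S+\|p_h\|_Y$ for every $F$, and \eqref{is2} follows.
\end{proof}

\noindent
In particular, the mesh-dependent norm of \cite{St,LSTY} controls
$\|u_h\|_W$. Since $W$ embeds compactly into $L^2(Q)$, this is a discrete
Aubin--Lions lemma.

\subsection{Error estimates}
\begin{theorem}\label{thm:qo}
Assume {\rm(M1)} and {\rm(M2)}, and let $u_d\in L^2(Q)$. The solutions of
\eqref{os} and \eqref{osh} satisfy
\begin{multline*}
\|u-u_h\|+\varrho^{1/2}\|u-u_h\|_U+\varrho^{-1/2}\|p-p_h\|_Y+\|p-p_h\|_W\\
\lesssim\inf_{u_I\in X_h}\|u-u_I\|_U
+\varrho^{-1/2}\inf_{p_I\in Y_h}\|p-p_I\|_W .
\end{multline*}
Hence the scheme is quasi-optimal in the norm
$\|u\|_U+\varrho^{-1/2}\|p\|_W$, with a constant of order $\varrho^{-1/2}$.
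\end{theorem}
\begin{proof}
Put $e_u=u_h-u_I$, $e_p=p_h-p_I$, $d_u=u-u_I$, $d_p=p-p_I$, and
\[
E^2=\varrho^{-1}\|e_p\|_Y^2+\|e_u\|^2,\qquad
M=\|d_u\|_U+\varrho^{-1/2}\|d_p\|_W .
\]
Galerkin orthogonality means that, for all $v_h\in Y_h$ and $q_h\in X_h$,
\begin{align*}
\varrho^{-1}a(e_p,v_h)+b(e_u,v_h)&=\varrho^{-1}a(d_p,v_h)+b(d_u,v_h),\\
(e_u,q_h)-b(q_h,e_p)&=(d_u,q_h)-b(q_h,d_p).
\end{align*}
We combine the first equation with \eqref{is1} and the second with
\eqref{is2}. Since $\varrho\le1$, this gives
\[
\varrho^{1/2}\|e_u\|_U+\|e_p\|_W\lesssim E+M .
\]
Adding the two equations for $v_h=e_p$ and $q_h=e_u$, we get
\[
E^2=\varrho^{-1}a(d_p,e_p)+b(d_u,e_p)+(d_u,e_u)-b(e_u,d_p)\lesssim M(E+M).
\]
So $E\lesssim M$, and the triangle inequality concludes the proof.
\end{proof}

\noindent
The theorem also covers the control $z_h=-\varrho^{-1}Ap_h$, because
$\|z-z_h\|_{Y^*}=\varrho^{-1}\|p-p_h\|_Y$. Moreover, \eqref{is2} does not
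involve the spatial operator. It therefore applies to the scheme of \cite{St}
with rough, time-dependent, or nonlinear coefficients.

\begin{corollary}\label{cor:state}
Assume {\rm(M1)} and {\rm(M2)}. Let $\mathcal A:Y\to Y^*$ be Lipschitz
continuous and strongly monotone, and let $u\in X$ satisfy
$\partial_tu+\mathcal Au=f$. The unique $u_h\in X_h$ with
$(\partial_tu_h+\mathcal Au_h,v_h)=(f,v_h)$ for all $v_h\in X_h$ satisfies
\[
\|u-u_h\|_W+\|(u-u_h)(T)\|_\Omega\le c(\mathcal A)\inf_{u_I\in X_h}\|u-u_I\|_U .
\]
\end{corollary}
\begin{proof}
The discrete operator is strongly monotone, so $u_h$ exists and is unique. For
$e=u_h-u_I$ and $M=\|u-u_I\|_U$, we have
\[
|(\partial_te+\mathcal Au_h-\mathcal Au_I,v_h)|\lesssim M\|v_h\|_W
\qquad\forall v_h\in X_h .
\]
The choice $v_h=e$ gives $\|e\|_Y^2+\|e(T)\|_\Omega^2\lesssim M\|e\|_W$. For
$q_h\in X_h^0$, we have $(\partial_tq_h,e)=-(\partial_te,q_h)$. Thus
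\eqref{is2} and Lemma~\ref{lem:U} yield $\|e\|_W\lesssim\|e\|_Y+M$, and the
claim follows.
\end{proof}

\noindent
To obtain rates, we approximate functions of maximal regularity. The domain
need not be convex.

\begin{lemma}\label{lem:app}
For $w\in R$, there is $w_h\in Y_h$ with
$\|w-w_h\|_U\lesssim h^\gamma\|w\|_R$. If $w(0)=0$, one can choose
$w_h\in X_h$.
\end{lemma}
\begin{proof}
Let $\tau=h^{2\gamma}$. We may assume that $r_\lambda^2\ge\tau$ on $\Lambda_0$,
since otherwise $h\simeq1$ and $w_h=0$ suffices. Let $\Pi$ be the spectral
projection of the Dirichlet Laplacian onto the eigenvalues up to $1/\tau$.
Then $\|w-\Pi w\|_X\lesssim\tau^{1/2}\|w\|_R$. With $g=\partial_t\Pi w$, put
\[
w^1=\sum_{r_\lambda^2<\tau}r_\lambda^2g_\lambda\theta_\lambda,\qquad
w^2=\Pi w-w^1 .
\]
By \eqref{syn} and \eqref{synW}, we have $\|w^1\|_U\lesssim\tau^{1/2}\|g\|$ and
$\|\Delta_xw^1\|\le\tau^{-1}\|w^1\|\lesssim\|g\|$. Furthermore,
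$w^2(0)=\Pi w(0)$ and
$\partial_tw^2=\sum_{r_\lambda^2\ge\tau}g_\lambda\psi_\lambda$. Hence
\[
\|w^2\|_R+\tau^k\|\partial_t^{k+1}w^2\|\lesssim\|w\|_R .
\]
Since $\gamma<1/2$, the estimate
$\|f\|_{H^{1+\gamma}(\Omega)}\lesssim\|\Delta_xf\|_\Omega$ holds for
$f\in H^1_0(\Omega)$ on every Lipschitz domain \cite{JK}. The inequality
$\|\nabla_xf\|_\Omega^2\le\|f\|_\Omega\|\Delta_xf\|_\Omega$ and \eqref{wav}
bound $\nabla_xw^2$ in $H^{1/2}(0,T;L^2(\Omega))$. Together,
$\|\nabla_xw^2\|_{H^\gamma(Q)}\lesssim\|w\|_R$. Now \eqref{loc},
Lemma~\ref{lem:int}, and the fractional Poincar\'e inequality on each element
give
\[
\|\nabla(w^2-J_hw^2)\|\lesssim(h^\gamma+h^k\tau^{-k})\|w\|_R .
\]
It remains to observe that $h^k\tau^{-k}=\tau^{1/2}=h^\gamma$.
\end{proof}

\noindent
From now on, $\varrho$ is fixed and constants may depend on it. We write
\begin{gather*}
\mathcal E_1:=\|u-u_h\|_U+\|p-p_h\|_W,\qquad
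\mathcal E_0:=\|u-u_h\|+\|p-p_h\|,\\
\mathcal N:=\|u\|_{H^{k+1}(Q)}+\|p\|_{H^{k+1}(Q)} .
\end{gather*}

\begin{theorem}\label{thm:rate}
Assume {\rm(M1)} and {\rm(M2)}. For every $u_d\in L^2(Q)$,
\begin{equation}\label{r1}
\mathcal E_1\lesssim h^\gamma\|u_d\|,\qquad
\mathcal E_0\lesssim h^{2\gamma}\|u_d\| .
\end{equation}
If $u,p\in H^{k+1}(Q)$, then
\begin{equation}\label{r2}
\mathcal E_1\lesssim h^k\mathcal N,\qquad
\mathcal E_0\lesssim h^{k+\gamma}\mathcal N .
\end{equation}
\end{theorem}
\begin{proof}
The bounds for $\mathcal E_1$ follow from Theorem~\ref{thm:qo}, combined with
Lemmas~\ref{lem:reg} and~\ref{lem:app}, or with \eqref{loc}. Let $(q,w)$ be
the solution from Lemma~\ref{lem:reg} for $f=p_h-p$ and $g=u-u_h$, and let
$(q_h,w_h)\in X_h\times Y_h$ be its approximation from Lemma~\ref{lem:app}. By
\eqref{sym} and Galerkin orthogonality,
\[
\|u-u_h\|^2+\|p-p_h\|^2=\mathcal B(u-u_h,p-p_h;w_h-w,q-q_h)
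\lesssim\mathcal E_1h^\gamma\mathcal E_0 .
\]
Thus $\mathcal E_0\lesssim h^\gamma\mathcal E_1$.
\end{proof}

\section{Examples and lower bounds}\label{sec:low}
In the first two examples, the mesh is an arbitrary quasi-uniform mesh with
(M1). Constants may depend on the quasi-uniformity, and $I_h$ denotes nodal
interpolation.

\subsection{An example with an oscillating target}
\begin{theorem}\label{thm:sharp}
For every such mesh with sufficiently small $h$, there is a nonzero target
$u_d\in C_0^\infty(Q)$ for which all four inequalities in \eqref{r1} and
\eqref{r2} hold in the reverse direction.
\end{theorem}
\begin{proof}
Fix a nonzero $\Phi\in C_0^\infty(\mathbb R^{d+1})$ with
$\int\Phi(x,t)t^m\,dt=0$ for all $x$ and $m\le k$, and a point
$(x_0,t_0)\in Q$. Let $r=\varepsilon h^\gamma$. Define $u$ and $p$ by
\eqref{ex}, where $\phi$ is the multiple of
$\Phi((x-x_0)/r,(t-t_0)/r^2)$ for which $\|u\|=1$. Scaling shows that
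\[
\|u\|_X+\|p\|_W\lesssim r^{-1},\qquad\|u_d\|\lesssim r^{-2},\qquad
\mathcal N\lesssim r^{-2k-2},
\]
and Theorem~\ref{thm:qo} gives $\|u_h\|_Y\lesssim r^{-1}$. The function $u$ is
supported in a time interval of length $\simeq r^2$, and its moments in time
vanish up to order $k$. Lemma~\ref{lem:rigid} therefore yields
\[
|(u_h,u)|\lesssim\|u_h-\widetilde u\|+r^{2k+2}\|\partial_t^{k+1}\widetilde u\|
\lesssim h/r+\varepsilon^{2k+1}.
\]
If first $\varepsilon$ and then $h$ are chosen small, we get
$(u-u_h,u)\ge1/2$. Hence $\mathcal E_0\ge1/2$. The fractional Poincar\'e
inequality in time gives $|(v,u)|\lesssim r\|v\|_W$ for $v\in W$, so that
$\mathcal E_1\gtrsim r^{-1}$. The assertions follow from $r\simeq h^\gamma$ and
$r^{2k+1}\simeq h^k$.
\end{proof}

\noindent
The only property of $u_h\in Y_h$ used here is $\|u_h\|_Y\lesssim r^{-1}$. The
lower bounds thus apply to every method with solutions in $Y_h$ that is stable
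in this weak sense. In particular, the scheme of \cite{St} does not satisfy
$\|u-u_h\|\lesssim h^{k+1}\|u\|_{H^{k+1}(Q)}$ on these meshes.

\subsection{An example with a fixed smooth target}
The previous target depends on $h$. We now show that order $k+1$ also fails
for fixed data, because of a numerical layer of width $h^{2\gamma}$ at $t=0$.

\begin{theorem}\label{thm:smooth}
There is a target $u_d\in C^\infty(\overline Q)$, independent of the mesh and
with $u,p\in C^\infty(\overline Q)$, such that
\[
\mathcal E_0\gtrsim h^{k+2\gamma}=h^{k+1-1/(2k+1)}
\]
for every quasi-uniform mesh with {\rm(M1)} and sufficiently small $h$.
\end{theorem}
\begin{proof}
In \eqref{ex}, take $\phi=\varphi(x)\Phi(t)$ with
$0\ne\varphi\in C_0^\infty(\Omega)$, where $\Phi$ is smooth, vanishes near
$T$, and equals $t^{k+2}/(k+2)$ on $[0,T/2]$. Put $s=u+p/\varrho$ and
$s_h=u_h+p_h/\varrho$. Then $s=\varphi\,t^{k+1}$ for $t\le T/2$. For
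$v_h\in Y_h$ with $v_h(T)=0$, Galerkin orthogonality gives
\begin{equation}\label{sh}
a(s_h,v_h)=a(s,v_h)-(u-u_h,\partial_tv_h).
\end{equation}
Let $\tau=h^{2\gamma}$, so that $h^{2k}=\tau^{2k+1}$, and let
$G(t)=\|\nabla_xs_h\|^2_{\Omega\times(0,t)}$. In $L^2(\Omega\times(0,\tau))$,
consider the functions that are polynomials of degree $k$ in $t$. Their
distance from $s$ is $\simeq\tau^{k+3/2}$. By Lemma~\ref{lem:rigid}, their
distance from $s_h$ is $\lesssim(h+\tau^{k+1}h^{-k})G(2\tau)^{1/2}$. Hence
\begin{equation}\label{lowG}
\tau^{2k+3}\lesssim\mathcal E_0^2+\tau\,G(2\tau).
\end{equation}

We bound $G(2\tau)$ by Widman's hole-filling technique \cite{Wi}. Let
$\sigma=\varepsilon\tau$ with $\varepsilon\in(0,1)$, and let $h$ be so small
that $2h\le\sigma$. The constants below are independent of $\varepsilon$. For
$t_1\in[2\tau,T/4]$, put $t_2=t_1+5\sigma$, $S=\Omega\times(t_1,t_2)$, and
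\[
P(t)=t^{k+1}-(t-t_1)^{k+1},\qquad w_h=s_h-I_h(\varphi P)\in Y_h .
\]
Since $P$ has degree $k$, we have $|\nabla^{k+1}(\varphi P)|\lesssim t_2$ for
$t\le2t_2$. It follows that
\begin{equation}\label{wh}
\|\nabla_xI_h(\varphi P)\|_{\Omega\times(0,t_2)}\lesssim t_2^{k+3/2},\qquad
\|w_h\|_S\lesssim\mathcal E_0+\sigma^{k+3/2}.
\end{equation}
Let $\chi(t)$ be a smooth cutoff that equals one for $t\le t_1+2\sigma$ and
zero for $t\ge t_1+3\sigma$, with $|\chi^{(j)}|\lesssim\sigma^{-j}$. Put
$v_h=J_h(\chi w_h)\in Y_h$. By \eqref{loc}, $v_h=\chi w_h$ outside $S$. On the
elements where $\chi$ is not constant, write
$\chi w_h=\chi(w_h-\widetilde w)+\chi\widetilde w$. We apply
Lemma~\ref{lem:rigid} to the first term. To the second, we apply
Lemmas~\ref{lem:int} and~\ref{lem:rigid}, and the interpolation inequality
\[
\sigma^j\|\partial_t^j\widetilde w\|_{S'}\lesssim\|\widetilde w\|_{S'}
+\sigma^{k+1}\|\partial_t^{k+1}\widetilde w\|_{S'},\qquad
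S'=\Omega\times(t_1+\sigma,t_1+4\sigma),
\]
for $j\le k$. This gives
\[
\|\nabla_xv_h\|_S\lesssim M:=\|\nabla_xw_h\|_S+h^k\sigma^{-k-1}\|w_h\|_S .
\]
The function $v_h$ vanishes for $t\ge t_2$, and its smoothing from
Lemma~\ref{lem:rigid} vanishes for $t\ge t_2+2h$. Friedrichs' inequality in
time thus yields $\|\partial_tv_h\|\lesssim(t_2/h)^k\|v_h\|_Y$. By \eqref{sh}
and \eqref{wh},
\[
|a(w_h,v_h)|\lesssim L\,\|v_h\|_Y,\qquad
L:=t_2^{k+3/2}+(t_2/h)^k\mathcal E_0 .
\]
Since $v_h=w_h$ for $t\le t_1$, we conclude that
$\|\nabla_xw_h\|_{\Omega\times(0,t_1)}\lesssim M+L$. Using \eqref{wh} again, we
arrive at
\[
G(t_1)\le c\,\Big[G(t_2)-G(t_1)+(t_2/\tau)^{2k+3}\mathcal R\Big],
\]
where
\[
\mathcal R:=\varepsilon\tau^{2k+2}+\tau^{2k+3}
+\varepsilon^{-2k-2}\tau^{-1}\mathcal E_0^2 .
\]
Thus $G(t_1)\le\vartheta\,G(t_2)+(t_2/\tau)^{2k+3}\mathcal R$ with
$\vartheta=c/(c+1)<1$. We iterate this from $t_1=2\tau$ to $T/4$, which takes
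$m\gtrsim1/\tau$ steps. Since $G(T)\lesssim1$ by Theorem~\ref{thm:qo},
\[
G(2\tau)\le\vartheta^mG(T)+\mathcal R\sum_{i\ge0}\vartheta^i(7+5i)^{2k+3}
\lesssim\mathcal R .
\]
We insert this into \eqref{lowG} and choose first $\varepsilon$ and then $h$
small. The result is $\mathcal E_0\gtrsim\tau^{k+3/2}=h^{k+2\gamma}$.
\end{proof}

\subsection{Two examples of unstable meshes}
Let $k=1$ and $H=T/m$ with a large integer $m$. We consider two kinds of shape
regular meshes.
\begin{itemize}
\item[(a)] Every element has $h_K\simeq H$ and all its vertices on two
consecutive levels $t\in H\mathbb Z$. Then (M2) holds.
\item[(b)] Condition (M1) holds, and $\hh\simeq H^3+\dist(t,H\mathbb Z)$. Such
meshes arise from local bisection followed by Lemma~\ref{lem:move}.
\end{itemize}
We use a temporal zigzag, as in the counterexample of \cite{SW}.

\begin{theorem}\label{thm:nec}
In both cases, the inf-sup constant of $b$ on $X_h\times Y_h$ in the norms
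$\|\cdot\|_U$ and $\|\cdot\|_W$ is at most of order $H^{1/2}$. Hence neither
{\rm(M1)} nor {\rm(M2)} can be omitted from Theorem~\ref{thm:stab}.
\end{theorem}
\begin{proof}
Let $\zeta(t)$ be piecewise linear with $\zeta(jH)=(-1)^j$. Fix
$0\ne\phi\in C_0^\infty(Q)$, and put $u_h=I_h(\phi\zeta)$. On elements between
two consecutive levels, $|\nabla(u_h-\phi\zeta)|\lesssim h_K/H\lesssim1$. The
other elements occur only in case (b). They have a total measure
$\lesssim H^2$, and the error on them is $\lesssim1/H$. Therefore,
\[
\|\nabla(u_h-\phi\zeta)\|\lesssim1,\qquad\|u_h\|_Y\lesssim1,\qquad
\|u_h\|_U\gtrsim\|u_h\|_W\gtrsim H^{-1/2}.
\]
For $v_h\in Y_h$, let $\widetilde v$ be given by Lemma~\ref{lem:rigid}. In case
(a), we apply this lemma on each slab, whose mesh has no interior vertices.
Then
\[
|b(u_h,v_h)|\lesssim|(\phi\zeta,\partial_t\widetilde v)|+\|v_h\|_Y .
\]
The primitive $\int_0^t\zeta\,ds$ is bounded in modulus by
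$\dist(t,H\mathbb Z)\lesssim\hh$, and it vanishes on the levels. Integration by
parts on each slab, Lemma~\ref{lem:rigid}, and an inverse inequality give
\[
|(\phi\zeta,\partial_t\widetilde v)|\lesssim
\|\hh\,\partial_t^2\widetilde v\|+\|\hh\,\partial_t\widetilde v\|
\lesssim\|v_h\|_Y\le\|v_h\|_W .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:con}
The plain Galerkin scheme for parabolic optimal control with energy
regularization is quasi-optimal in mesh-independent norms on staggered,
suitably graded simplicial meshes. This holds for every degree and dimension.
The instability of the scheme on time slabs is removed by a small displacement
of the vertices, without a single additional unknown. The same mechanism
limits the accuracy in $L^2(Q)$. For linear elements, the exact worst-case
order is $2/3$ for targets in $L^2(Q)$ and $4/3$ for solutions in $H^2(Q)$.
For the smooth example of Theorem~\ref{thm:smooth}, the order lies between
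$4/3$ and $5/3$.

Some questions remain open. Our quasi-optimality constant grows like
$\varrho^{-1/2}$, and we do not claim that this is optimal. For the state
equation alone, the norms on the two sides of Corollary~\ref{cor:state} differ
at $t=0$ and $t=T$. Finally, we have not shown that meshes produced by an
adaptive algorithm satisfy (M2). Theorem~\ref{thm:nec} indicates that such an
algorithm should avoid thin refinement zones along time levels.

\begin{thebibliography}{99}
\bibitem{An} R.~Andreev. Stability of sparse space-time finite element
discretizations of linear parabolic evolution equations. \emph{IMA J. Numer.
Anal.}, 33:242--260, 2013.
\bibitem{BS} I.~Babu\v ska and M.~Suri. On locking and robustness in the
finite element method. \emph{SIAM J. Numer. Anal.}, 29:1261--1293, 1992.
\bibitem{BB} C.~Baiocchi and F.~Brezzi. Optimal error estimates for linear
parabolic problems under minimal regularity assumptions. \emph{Calcolo},
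20:143--176, 1983.
\bibitem{Co} A.~Cohen. \emph{Numerical Analysis of Wavelet Methods}. Elsevier,
2003.
\bibitem{CDV} A.~Cohen, I.~Daubechies, and P.~Vial. Wavelets on the interval
and fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.}, 1:54--81,
1993.
\bibitem{DSS} L.~Diening, R.~Stevenson, and J.~Storn. A quasi-optimal
space-time FEM with local mesh refinements for parabolic problems.
arXiv:2502.13655, 2025.
\bibitem{EG} A.~Ern and J.-L.~Guermond. Finite element quasi-interpolation and
best approximation. \emph{ESAIM Math. Model. Numer. Anal.}, 51:1367--1385,
2017.
\bibitem{FK} T.~F\"uhrer and M.~Karkulik. Space-time least-squares finite
elements for parabolic equations. \emph{Comput. Math. Appl.}, 92:27--36, 2021.
\bibitem{JK} D.~Jerison and C.~E.~Kenig. The inhomogeneous Dirichlet problem
in Lipschitz domains. \emph{J. Funct. Anal.}, 130:161--219, 1995.
\bibitem{LSTY} U.~Langer, O.~Steinbach, F.~Tr\"oltzsch, and H.~Yang.
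Space-time finite element discretization of parabolic optimal control problems
with energy regularization. arXiv:2004.09504, 2020.
\bibitem{LSY} U.~Langer, O.~Steinbach, and H.~Yang. Robust space-time finite
element error estimates for parabolic distributed optimal control problems
with energy regularization. arXiv:2206.06455, 2022.
\bibitem{LM} J.-L.~Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value
Problems and Applications I, II}. Springer, 1972.
\bibitem{LRS} R.~L\"oscher, M.~Reichelt, and O.~Steinbach. Space-time
tensor-product finite element methods for parabolic problems.
arXiv:2607.19107, 2026.
\bibitem{Ne} J.~Ne\v cas. Sur les normes \'equivalentes dans
$W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives.
In \emph{\'Equations aux d\'eriv\'ees partielles}, pages 102--128. Presses de
l'Universit\'e de Montr\'eal, 1966.
\bibitem{SS} C.~Schwab and R.~Stevenson. Fractional space-time variational
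formulations of (Navier--)Stokes equations. \emph{SIAM J. Math. Anal.},
49:2442--2467, 2017.
\bibitem{St} O.~Steinbach. Space-time finite element methods for parabolic
problems. \emph{Comput. Methods Appl. Math.}, 15:551--566, 2015.
\bibitem{SZ} O.~Steinbach and M.~Zank. Coercive space-time finite element
methods for initial boundary value problems. \emph{Electron. Trans. Numer.
Anal.}, 52:154--194, 2020.
\bibitem{StSt} R.~Stevenson and J.~Storn. Interpolation operators for
parabolic problems. arXiv:2212.04134, 2022.
\bibitem{SW} R.~Stevenson and J.~Westerdiep. Stability of Galerkin
discretizations of a mixed space-time variational formulation of parabolic
evolution equations. \emph{IMA J. Numer. Anal.}, 41:28--47, 2021.
\bibitem{TNP} T.~T.~M.~Ta, Q.~H.~Nguyen, and P.~H.~Pham. Improved a priori
error estimates for a space-time finite element method for parabolic problems.
arXiv:2503.09229, 2025.
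\bibitem{Ve} A.~Veeser. Approximating gradients with continuous piecewise
polynomial functions. \emph{Found. Comput. Math.}, 16:723--750, 2016.
\bibitem{Wi} K.-O.~Widman. H\"older continuity of solutions of elliptic
systems. \emph{Manuscripta Math.}, 5:299--308, 1971.
\end{thebibliography}

\end{document}
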